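\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Res{\mathcal{R}}
\def\B{\mathcal{B}}

\begin{document}

\title{A short proof of the Boussinesq hypothesis for the\\ stochastic Proudman-Taylor model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-25pt}

\begin{abstract}
Flandoli and Luo proved that a 2D-3C fluid model with transport-stretching noise converges, in a scaling limit, to a deterministic model with eddy viscosity and an AKA term. We derive their theorem from an elementary deterministic inequality: two functions of bounded energy are close if both nearly solve the limit equation. This inequality gives existence and uniqueness for the limit model, with no condition on the AKA term, and convergence in probability with a rate.
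\end{abstract}

\section{Introduction}

\subsection{General comments}

This paper gives a short proof of the main theorem of Flandoli and Luo \cite{FL}. The theorem confirms, for a fluid with three velocity components depending on two space variables, Boussinesq's prediction that small-scale turbulence acts on large scales as an extra viscosity. The turbulence is represented by a noise which transports and stretches the vorticity, and the stretching may leave in the limit an AKA (anisotropic kinetic alpha) term.

Scaling limits of this kind go back to Galeati \cite{Gal}, and two methods are commonly used for them. The proof in \cite{FL} is by stochastic compactness. It needs a maximal energy estimate, a fourth moment estimate and fractional regularity in time, followed by the theorems of Prohorov and Skorohod and a passage to the limit on a new probability space. Uniqueness for the limit model is then proved separately, under a positivity condition on its coefficients.

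The second method, due to Flandoli, Galeati and Luo \cite{FGL}, is the closest to ours. It compares the stochastic solution with a given deterministic one in a negative Sobolev norm, using the mild formulation, heat kernel bounds and maximal estimates for stochastic convolutions. It was developed for transport noise, where a deterministic energy bound is available. For scaling limits with stretching noise in other models, see \cite{BFL, BL, ABL}.

The proof below uses none of the tools just listed. After an energy identity, convergence follows from It\^o's isometry and one application of Gronwall's lemma to finitely many Fourier modes.

\subsection{The stochastic 2D-3C model and main result}

On $\T^2=\R^2/\Z^2$, let $\omega$ and $v$ be the vertical components of vorticity and velocity (called $\omega_3$ and $v_3$ in \cite{FL}). The horizontal velocity is $u=K\ast\omega$, where $K$ is the Biot-Savart kernel, and the horizontal vorticity is $\nabla^\perp v=(\partial_2v,-\partial_1v)$. For a viscosity $\nu>0$, the model reads
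\begin{equation}\label{eq:strat}
\left\{\aligned
d\omega+(u\cdot\nabla\omega-\nu\Delta\omega)\,dt&=-\sum_k\big(\sigma_k^{\ell,H}\cdot\nabla\omega-\nabla^\perp v\cdot\nabla\sigma_k^{\ell,3}\big)\circ dW^k_t,\\
dv+(u\cdot\nabla v-\nu\Delta v)\,dt&=-\sum_k\sigma_k^{\ell,H}\cdot\nabla v\circ dW^k_t,
\endaligned\right.
\end{equation}
where $\ell\in(0,1)$ is the scale of the noise. Theorem \ref{thm:main} states that, as $\ell\to0$, its solutions converge to the unique solution of
\begin{equation}\label{eq:limit}
\left\{\aligned
\partial_t\omega+u\cdot\nabla\omega&=\nu\Delta\omega+\tfrac12\nabla\cdot(\bar Q\nabla\omega)+\nabla\cdot(A\nabla^\perp v),\\
\partial_tv+u\cdot\nabla v&=\nu\Delta v+\tfrac12\nabla\cdot(\bar Q\nabla v),
\endaligned\right.
\end{equation}
with constant matrices $\bar Q\ge0$ and $A$.

Write \eqref{eq:limit} as $\partial_tU=F(U)$ with $U=(\omega,v)$ and $U(0)=U_0$. Any function $U$, solution or not, has a \emph{residual}
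\begin{equation}\label{eq:residual}
\Res U(t)=U(t)-U_0-\int_0^tF(U(s))\,ds.
\end{equation}
Our main observation is that, on bounded subsets of $L^2(0,T;H^1)$,
\[
\|U-V\|_{L^2(0,T;L^2)}\le C\,\|\Res U-\Res V\|_{L^2(0,T;H^{-3})}^{1/4}.
\]
Typical trajectories of \eqref{eq:strat} have bounded energy and small residual. They are therefore close to one another, and their limit is the only function in the energy class with zero residual.

Several ingredients have earlier sources. The cancellation in Lemma \ref{lem:energy} occurs in the pathwise uniqueness proof of \cite{FL}. The use of covariance operators in Lemma \ref{lem:residual} also comes from \cite{FL}, and goes back in Fourier form to \cite{Gal}. Subtracting the noise in order to argue pathwise is classical \cite{BT}, and residuals are the basis of a posteriori estimates such as \cite{CCRT}. Controlling high modes by the energy and low modes by the equation is also a familiar device, used recently in \cite{DH}. All the estimates we need are proved here.

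The paper is arranged as follows. Section \ref{sec:noise} recalls the noise and Section \ref{sec:main} states the theorem. The two probabilistic estimates are in Section \ref{sec:apriori}. Section \ref{sec:proof} proves the deterministic inequality and deduces the theorem.

\section{The vortex noise}\label{sec:noise}

For each $\ell\in(0,1)$, the noise of \cite{FL} is $\sum_k\sigma_k^\ell W^k_t$. Here the $W^k$ are independent standard Brownian motions, and the fields $\sigma_k^\ell=(\sigma_k^{\ell,H},\sigma_k^{\ell,3}):\T^2\to\R^2\times\R$ are smooth with $\nabla\cdot\sigma_k^{\ell,H}=0$. The covariance is that of a smooth vortex placed uniformly at random on $\T^2$. We only use its homogeneity:
\begin{equation}\label{eq:cov}
\sum_k\sigma_k^\ell(x)\otimes\sigma_k^\ell(y)=Q^\ell(x-y),\qquad
Q^\ell=\begin{pmatrix}Q^\ell_H&Q^\ell_{H,3}\\ Q^\ell_{3,H}&Q^\ell_3\end{pmatrix},
\end{equation}
the series converging in $C^2(\T^2\times\T^2)$.

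Put $A^\ell=\nabla Q^\ell_{H,3}(0)=(\partial_jQ^\ell_{i,3}(0))_{i,j\le2}$ and $S^\ell=-\nabla^2Q_3^\ell(0)$. Differentiating \eqref{eq:cov} and setting $y=x$, we find at every point
\begin{equation}\label{eq:diag}
\aligned
&\sum_k\sigma_k^{\ell,H}\otimes\sigma_k^{\ell,H}=Q_H^\ell(0),\qquad
\sum_k\sigma_k^{\ell,H}\otimes\nabla\sigma_k^{\ell,3}=-A^\ell,\\
&\sum_k\nabla\sigma_k^{\ell,3}\otimes\nabla\sigma_k^{\ell,3}=S^\ell.
\endaligned
\end{equation}
Let $\mathbb Q_H^\ell$ and $\mathbb Q_3^\ell$ be the operators of convolution with $Q_H^\ell$ and $Q_3^\ell$, and let $\varepsilon_\ell$ be the larger of their norms on $L^2$. For a vector field $f$ and a function $g$, \eqref{eq:cov} also gives
\begin{equation}\label{eq:op}
\aligned
\sum_k\<\sigma_k^{\ell,H},f\>^2&=\<f,\mathbb Q_H^\ell f\>\le\varepsilon_\ell\|f\|_{L^2}^2,\\
\sum_k\<\sigma_k^{\ell,3},g\>^2&=\<g,\mathbb Q_3^\ell g\>\le\varepsilon_\ell\|g\|_{L^2}^2,
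\endaligned
\end{equation}
where $\<\cdot,\cdot\>$ denotes the $L^2$ product and the dualities extending it.

\section{Main results}\label{sec:main}

As in \cite{FL}, the spaces $H^s$ and $L^2=H^0$ consist of functions, or pairs of functions, with zero mean. We set $\|f\|_s=\|(-\Delta)^{s/2}f\|_{L^2}$ and $\<f,g\>_{-1}=\<f,(-\Delta)^{-1}g\>$, and we write $|\cdot|$ for the operator norm of a matrix. Fix $T>0$ and $U_0\in L^2$, abbreviate $L^p(0,T;H^s)$ to $L^pH^s$, and let
\[
X=L^2(0,T;L^2),\qquad \mathcal E=L^\infty L^2\cap L^2H^1.
\]

\subsection{Weak solutions of the 2D-3C models}

For $U=(\omega,v)$ and $u=K\ast\omega$, define
\[
\aligned
B(U)&=\big(\nabla\cdot(u\omega),\ \nabla\cdot(uv)\big),\\
\Lambda^\ell U&=\big(\tfrac12\nabla\cdot(Q_H^\ell(0)\nabla\omega)+\nabla\cdot(A^\ell\nabla^\perp v),\ \tfrac12\nabla\cdot(Q_H^\ell(0)\nabla v)\big),\\
G_k^\ell U&=\big(-\sigma_k^{\ell,H}\cdot\nabla\omega+\nabla^\perp v\cdot\nabla\sigma_k^{\ell,3},\ -\sigma_k^{\ell,H}\cdot\nabla v\big),
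\endaligned
\]
and $F^\ell(U)=\nu\Delta U+\Lambda^\ell U-B(U)$. Replacing $Q_H^\ell(0)$ and $A^\ell$ by $\bar Q$ and $A$ defines $\Lambda$ and $F$. The theorem of \cite{FL} is stated for the It\^o form of \eqref{eq:strat}, which in this notation is
\begin{equation}\label{eq:ito}
U^\ell(t)=U_0+\int_0^tF^\ell(U^\ell)\,ds+M^\ell(t),\qquad
M^\ell(t)=\sum_k\int_0^tG_k^\ell U^\ell\,dW^k_s.
\end{equation}

\begin{definition}
A weak solution of \eqref{eq:ito} is a predictable process with trajectories in $\mathcal E$, defined on some stochastic basis carrying the $W^k$, such that almost surely \eqref{eq:ito} holds in $H^{-1}$ for all $t\in[0,T]$. A weak solution of \eqref{eq:limit} is a function $U\in\mathcal E$ whose residual \eqref{eq:residual} vanishes.
\end{definition}

Since $H^1$ is separable, the first notion is the same as \cite[Definition 3.1]{FL}; references to \cite{FL} follow the arXiv numbering. The stochastic basis may depend on $\ell$, although we always write $\P$ and $\E$.

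\subsection{Scaling limit}

The assumptions are those of \cite[Hypothesis 3.3]{FL}.

\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[(a)] $Q_H^\ell(0)$ converges as $\ell\to0$ to a nonnegative definite matrix $\bar Q$;
\item[(b)] $\varepsilon_\ell\to0$ as $\ell\to0$;
\item[(c)] $A^\ell$ converges as $\ell\to0$ to a matrix $A$;
\item[(d)] $\sup_{\ell\in(0,1)}|S^\ell|<\infty$.
\end{itemize}
\end{hypothesis}

The convergent families in (a) and (c) are understood to be bounded on all of $(0,1)$, as they are in the proof in \cite[Section 5.1]{FL}. This is needed only in assertion (iii) below, and only for $\ell$ away from $0$. By (a)--(c),
\[
\alpha_\ell:=\varepsilon_\ell+|Q_H^\ell(0)-\bar Q|^2+|A^\ell-A|^2\longrightarrow0\quad\mbox{as }\ell\to0.
\]
From now on, $C$ denotes constants depending only on $\nu$, $T$, $\|U_0\|_0$ and the bounds in Hypothesis \ref{hyp}.

\begin{theorem}\label{thm:main}
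Assume Hypothesis \ref{hyp}. For each $\ell\in(0,1)$, let $U^\ell$ be any weak solution of \eqref{eq:ito}, and let $\eta^\ell$ be its law on $X$.
\begin{itemize}
\item[(i)] The system \eqref{eq:limit} with initial datum $U_0$ has exactly one weak solution $\bar U\in\mathcal E$.
\item[(ii)] For all $\ell\in(0,1)$ and $r,R>0$,
\begin{equation}\label{eq:rate}
\P\big(\|U^\ell-\bar U\|_X>r\big)\le\frac{C}{R^2}+Ce^{CR^2}\,\frac{\alpha_\ell}{r^8}.
\end{equation}
In particular, $\eta^\ell$ converges weakly to $\delta_{\bar U}$ as $\ell\to0$.
\item[(iii)] The family $\{\eta^\ell\}_{\ell\in(0,1)}$ is tight on $X$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.4]{FL}. That theorem asserts (iii) and that limit points as $\ell\to0$ are carried by weak solutions of \eqref{eq:limit}. It asserts uniqueness and convergence of the whole family when
\[
x\cdot\bar Qx+y\cdot\bar Qy+2x\cdot Ay^\perp\ge0\quad\mbox{for all }x,y\in\R^2.
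\]
No such condition is needed here. Moreover, \eqref{eq:rate} shows that the error is $O(\alpha_\ell^{1/8})$ in probability; we have not tried to optimize the exponent. As in \cite{FL}, the solutions $U^\ell$ are given in the statement. Their existence is a separate result, \cite[Theorem 3.2]{FL}.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

\subsection{Preparations}

Both systems are linear in $v$ once $u$ is given. Hence, for $\mu\ge1$, the pair $(\omega,\mu v)$ solves the same systems with $\sigma_k^{\ell,3}$, $A^\ell$, $A$, $S^\ell$ replaced by $\sigma_k^{\ell,3}/\mu$, $A^\ell/\mu$, $A/\mu$, $S^\ell/\mu^2$. This change preserves the form of \eqref{eq:cov} and Hypothesis \ref{hyp}, does not increase $\alpha_\ell$, and replaces the norm of $X$ by an equivalent one. Taking $\mu$ large, we assume from now on that
\begin{equation}\label{eq:normal}
|A|\le\nu,\qquad |S^\ell|\le\nu\quad\mbox{for all }\ell.
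\end{equation}

The nonlinearity satisfies, for $U,V\in H^1$,
\begin{equation}\label{eq:B}
\<B(U),U\>=0,\qquad \|B(U)-B(V)\|_{-1}\le C\big(\|U\|_1+\|V\|_1\big)\|U-V\|_0.
\end{equation}
The identity holds because $\nabla\cdot u=0$. If $u,u'$ are the horizontal velocities of $U,V$, the norm in \eqref{eq:B} is at most $\|u\|_{L^\infty}\|U-V\|_0+\|u-u'\|_{L^4}\|V\|_{L^4}$. The inequality follows, since convolution with $K$ maps $H^s$ into $H^{s+1}$, while $H^2\subset L^\infty$ and $H^1\subset L^4$.

We use It\^o's formula for the squared norm in the following form \cite[Theorem 2.13]{RL}. Let $U$ be a predictable process with trajectories in $L^2H^1$ and $U(0)\in L^2$. Suppose $dU=f\,dt+\sum_kg_k\,dW^k$ in $H^{-1}$, where $f,g_k$ are predictable and $\int_0^T(\|f\|_{-1}^2+\sum_k\|g_k\|_0^2)\,dt<\infty$ almost surely. Then $U$ is almost surely continuous in $L^2$, and
\[
d\|U\|_0^2=\Big(2\<f,U\>+\sum_k\|g_k\|_0^2\Big)dt+dm,
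\]
where $m$ is a continuous local martingale with $m_0=0$.

\subsection{Energy and residual}

Let $\B_R$ be the set of $U\in\mathcal E$ with $\|U\|_{L^\infty L^2}\le R$ and $\|U\|_{L^2H^1}\le R$. It is closed in $X$, by lower semicontinuity of the two norms.

\begin{lemma}\label{lem:energy}
For all $\ell$ and $R$, one has $\E\|U^\ell\|_{L^2H^1}^2\le C$ and $\P(U^\ell\notin\B_R)\le C/R^2$.
\end{lemma}

\begin{proof}
Expanding the square and using \eqref{eq:diag}, we get for $U=(\omega,v)\in H^1$
\begin{equation}\label{eq:cancel}
\aligned
\sum_k\|G_k^\ell U\|_0^2&=\<\nabla\omega,Q_H^\ell(0)\nabla\omega\>+\<\nabla v,Q_H^\ell(0)\nabla v\>\\
&\quad+2\<\nabla\omega,A^\ell\nabla^\perp v\>+\<\nabla^\perp v,S^\ell\nabla^\perp v\>\\
&\le-2\<\Lambda^\ell U,U\>+\nu\|U\|_1^2,
\endaligned
\end{equation}
since the first three terms add up to $-2\<\Lambda^\ell U,U\>$ and $|S^\ell|\le\nu$. By \eqref{eq:cancel} and \eqref{eq:B} with $V=0$, It\^o's formula applies to $U^\ell$. It gives
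\[
\|U^\ell(t)\|_0^2+\nu\int_0^t\|U^\ell\|_1^2\,ds\le\|U_0\|_0^2+m_t=:J_t.
\]
The local martingale $J$ is thus nonnegative, hence a supermartingale. Therefore $\E J_T\le\|U_0\|_0^2$ and $\P(\sup_tJ_t>a)\le\|U_0\|_0^2/a$ for $a>0$, which imply the two claims.
\end{proof}

\begin{lemma}\label{lem:residual}
One has $\E\|\Res U^\ell\|_{L^2H^{-3}}^2\le C\alpha_\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:ito},
\[
\Res U^\ell(t)=\int_0^t(\Lambda^\ell-\Lambda)U^\ell\,ds+M^\ell(t).
\]
Since $\|(\Lambda^\ell-\Lambda)U\|_{-1}^2\le C\alpha_\ell\|U\|_1^2$, the integral is controlled by Lemma \ref{lem:energy}. For the martingale, let $\{\phi_j\}$ be the real trigonometric orthonormal basis of scalar functions with zero mean, $-\Delta\phi_j=\lambda_j\phi_j$. Then $\|\nabla\phi_j\|_{L^\infty}^2\le2\lambda_j$ and $\sum_j\lambda_j^{-2}<\infty$. Integration by parts in each component gives
\[
\<G_k^\ell U,\phi_j\>=\big(\<\sigma_k^{\ell,H},\omega\nabla\phi_j\>-\<\sigma_k^{\ell,3},\nabla^\perp v\cdot\nabla\phi_j\>,\ \<\sigma_k^{\ell,H},v\nabla\phi_j\>\big),
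\]
so $\sum_k|\<G_k^\ell U,\phi_j\>|^2\le C\varepsilon_\ell\lambda_j\|U\|_1^2$ by \eqref{eq:op}. It\^o's isometry and Lemma \ref{lem:energy} yield, for all $t\le T$,
\[
\E\|M^\ell(t)\|_{-3}^2=\sum_j\lambda_j^{-3}\,\E\int_0^t\sum_k|\<G_k^\ell U^\ell,\phi_j\>|^2\,ds\le C\varepsilon_\ell\sum_j\lambda_j^{-2}\le C\alpha_\ell.\qedhere
\]
\end{proof}

\section{Scaling limit and proof of Theorem \ref{thm:main}}\label{sec:proof}

For real $N>0$, let $P_N$ be the orthogonal projection onto the modes with $\lambda_j\le N^2$. Then
\begin{equation}\label{eq:PN}
\|P_Nf\|_0\le N^s\|f\|_{-s}\quad(s\ge0),\qquad\|f-P_Nf\|_0\le N^{-1}\|f\|_1.
\end{equation}

\subsection{A deterministic inequality}

The functions in the next result are not required to solve any equation.

\begin{proposition}\label{prop:stab}
Let $U,V\in\B_R$ and $\rho=\|\Res U-\Res V\|_{L^2H^{-3}}$. Then
\[
\|U-V\|_X\le Ce^{CR^2}\rho^{1/4},\qquad \rho\le C(1+R)\|U-V\|_X.
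\]
\end{proposition}

\begin{proof}
Let $L=\nu\Delta+\Lambda$ and $g=\|U\|_1+\|V\|_1$, so that $\int_0^Tg^2\,dt\le4R^2$. We have $\|Lf\|_{-2}\le C\|f\|_0$. With \eqref{eq:B}, this gives $\|F(U)-F(V)\|_{-2}\le C(1+g)\|U-V\|_0$, and the second inequality follows by integrating in time.

For the first one, note that $\bar Q\ge0$ and $|A|\le\nu$ imply, for $f=(f_1,f_2)\in H^1$,
\[
\<Lf,f\>\le-\nu\|f\|_1^2+\nu\|f_1\|_1\|f_2\|_1\le-\tfrac\nu2\|f\|_1^2.
\]
As $L$ has constant coefficients, it commutes with $(-\Delta)^{-1/2}$, and so $\<Lf,f\>_{-1}\le-\frac\nu2\|f\|_0^2$. By the definition of $\Res$, we can split $U-V=Y+Z$ with
\[
Y(t)=P_N\int_0^t\big(F(U)-F(V)\big)\,ds,\qquad Z=(I-P_N)(U-V)+P_N(\Res U-\Res V).
\]
By \eqref{eq:PN}, $\|Z\|_X\le2RN^{-1}+N^3\rho$. The function $Y$ is absolutely continuous with values in a finite dimensional space, and $Y(0)=0$. Using \eqref{eq:B} and then Young's inequality, we obtain for almost every $t$
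\[
\aligned
\frac12\frac{d}{dt}\|Y\|_{-1}^2&=\<LY,Y\>_{-1}+\<LZ,Y\>_{-1}-\<B(U)-B(V),Y\>_{-1}\\
&\le-\frac\nu2\|Y\|_0^2+C\|Z\|_0\|Y\|_0+Cg\big(\|Y\|_0+\|Z\|_0\big)\|Y\|_{-1}\\
&\le-\frac\nu4\|Y\|_0^2+C\|Z\|_0^2+Cg^2\|Y\|_{-1}^2.
\endaligned
\]
Multiplying by $\exp(-2C\int_0^tg^2\,ds)$ and integrating, we get $\|Y\|_X\le Ce^{CR^2}\|Z\|_X$. Hence
\[
\|U-V\|_X\le Ce^{CR^2}\big(N^{-1}+N^3\rho\big).
\]
Take $N=\rho^{-1/4}$, or let $N\to\infty$ if $\rho=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Step 1: the limit model.} Two weak solutions of \eqref{eq:limit} lie in a common $\B_R$ and have zero residual, so they coincide by Proposition \ref{prop:stab}.

For existence, Lemmas \ref{lem:energy} and \ref{lem:residual} and Markov's inequality provide $R_0$ and $C$ such that each of the events $\{U^\ell\in\B_{R_0}\}$ and $\{\|\Res U^\ell\|_{L^2H^{-3}}^2\le C\alpha_\ell\}$ has probability at least $2/3$. Choose one trajectory $V^\ell$ of $U^\ell$ in their intersection. Since $\Res V^\ell\to0$ in $L^2H^{-3}$, the first inequality of Proposition \ref{prop:stab} shows that $V^\ell$ is Cauchy in $X$ as $\ell\to0$. Its limit $\bar U$ belongs to $\B_{R_0}$, and $\Res\bar U=0$ by the second inequality. This proves (i).

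\smallskip
\emph{Step 2: convergence.} Let $R\ge R_0$; for smaller $R$, \eqref{eq:rate} is trivial once $C\ge R_0^2$. On the event $\{U^\ell\in\B_R\}$, Proposition \ref{prop:stab} gives
\[
\|U^\ell-\bar U\|_X^8\le Ce^{CR^2}\|\Res U^\ell\|_{L^2H^{-3}}^2.
\]
The two lemmas and Markov's inequality now yield \eqref{eq:rate}. Letting first $\ell\to0$ and then $R\to\infty$, we obtain convergence in probability, and (ii) follows.

\smallskip
\emph{Step 3: tightness of the whole family.} Tightness along any sequence $\ell_n\to0$ is contained in (ii). To cover all $\ell\in(0,1)$, we approximate by step functions, in the spirit of de Acosta's criterion \cite{dA}. By \eqref{eq:B}, \eqref{eq:cancel} and the boundedness of the coefficients,
\[
\|F^\ell(U)\|_{-1}+\sum_k\|G_k^\ell U\|_0^2\le C\big(1+\|U\|_1^2\big).
\]
For an integer $N\ge1$, put $h=T/N^4$ and $[t]=h\lfloor t/h\rfloor$. Let $E_N\subset X$ be the finite dimensional space of functions which take values in the range of $P_N$ and are constant on each interval $[ih,(i+1)h)$. We have
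\[
U^\ell(t)-P_NU^\ell([t])=(I-P_N)U^\ell(t)+P_N\int_{[t]}^tF^\ell(U^\ell)\,ds+P_N\big(M^\ell(t)-M^\ell([t])\big).
\]
By \eqref{eq:PN}, the norms in $X$ of the first two terms are at most $N^{-1}\|U^\ell\|_{L^2H^1}$ and $N\sqrt h\int_0^T\|F^\ell(U^\ell)\|_{-1}\,dt$. By It\^o's isometry, the mean square norm of the third is at most $h\,\E\int_0^T\sum_k\|G_k^\ell U^\ell\|_0^2\,dt$. Thus Lemma \ref{lem:energy} gives $\E\operatorname{dist}(U^\ell,E_N)\le C/N$, and consequently
\[
\sup_{\ell\in(0,1)}\E\,\Phi(U^\ell)\le C,\qquad\mbox{where }\ \Phi(U)=\|U\|_X+\sum_{i\ge1}2^i\operatorname{dist}(U,E_{4^i}).
\]
The set $\{\Phi\le a\}$ is closed, bounded, and within distance $2^{-i}a$ of a finite dimensional subspace for every $i$. It is therefore compact in $X$. Since $\eta^\ell(\Phi>a)\le C/a$ for all $\ell$, assertion (iii) follows.
\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{-1pt}

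\bibitem{dA} A. de Acosta. Existence and convergence of probability measures in Banach spaces. \emph{Trans. Amer. Math. Soc.} \textbf{152} (1970), 273--298.

\bibitem{ABL} A. Agresti, F. Butori, E. Luongo. Global smooth solutions by high mode Lie-transport noise for logarithmically hyperdissipative Navier-Stokes equations, arXiv:2606.28575.

\bibitem{BT} A. Bensoussan, R. Temam. \'Equations stochastiques du type Navier-Stokes. \emph{J. Funct. Anal.} \textbf{13} (1973), 195--222.

\bibitem{BFL} F. Butori, F. Flandoli, E. Luongo. On the It\^o-Stratonovich diffusion limit for the magnetic field in a 3D thin domain, arXiv:2401.15701.

\bibitem{BL} F. Butori, E. Luongo. Mean-field magnetohydrodynamics models as scaling limits of stochastic induction equations, arXiv:2406.07206.

\bibitem{CCRT} S. I. Chernyshenko, P. Constantin, J. C. Robinson, E. S. Titi. A posteriori regularity of the three-dimensional Navier-Stokes equations from numerical computations. \emph{J. Math. Phys.} \textbf{48} (2007), 065204.

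\bibitem{DH} A. Debussche, M. Hofmanov\'a. Fluctuation dynamics in randomly advected Navier-Stokes equations below critical scaling, arXiv:2607.16132.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo. Quantitative convergence rates for scaling limit of SPDEs with transport noise, arXiv:2104.01740.

\bibitem{FL} F. Flandoli, D. Luo. On the Boussinesq hypothesis for a stochastic Proudman-Taylor model. \emph{SIAM J. Math. Anal.} \textbf{56} (2024), no. 3, 3886--3923; arXiv:2304.11798.

\bibitem{Gal} L. Galeati. On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{8} (2020), no. 4, 833--868.

\bibitem{RL} B. L. Rozovsky, S. V. Lototsky. Stochastic Evolution Systems. Probability Theory and Stochastic Modelling, 89. \emph{Springer, Cham}, 2018.

\end{thebibliography}
\end{document}
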